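\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cU}{\mathcal{U}}
\numberwithin{equation}{section}

\title{The Unavoidable Immersions of\\ Large $k$-Edge-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Theorems on unavoidable substructures describe what every large graph of a given connectivity must contain. For immersions in $k$-edge-connected graphs, such a description was known for $k\le4$. We give one for every $k$. Let $C_{t,r}$ be the cycle of length $r$ with every edge of multiplicity $t$, and let $f(t)$ be the least edge-connectivity that forces, for each $r$, an immersion of $C_{t,r}$ in all sufficiently large graphs. Ding and Qualls proved that $f(2)=4$ and that $f(t)$ is at most linear in $t$. We prove that
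$$f(t)=2t\qquad\text{for every }t\ge1.$$
Thus one family of unavoidable immersions suffices when $k$ is even. For odd $k\ge3$ we give an explicit list of
$$1+\left\lfloor\frac{(k+1)^2}{16}\right\rfloor$$
families and show that none can be omitted. The proof reduces each piece of a long corridor to a cell with one or two vertices, repeats a closed schedule of labelled tokens through these cells, and closes the resulting strip through vacant lanes.

We also show that the edge-connectivity needed to force an arbitrary graph $H$ of cyclic cutwidth $c\ge2$ is $2c-1$ or $2c$, and we characterize the two cases.
\end{abstract}

\section{Introduction}

Our notation follows~\cite{Diestel}. Graphs are finite and loopless, and they may have parallel edges. For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and put $d(X)=|\delta(X)|$. A \emph{$k$-cut} is a set $\delta(X)$ of size $k$. The largest number of edge-disjoint $u$--$v$ paths is denoted by $\lambda(u,v)$. A graph $G$ \emph{immerses} a graph $H$ if the vertices of $H$ can be mapped to distinct vertices of $G$, called \emph{terminals}, and the edges of $H$ to edge-disjoint paths between the corresponding terminals. These paths may pass through other terminals. Trails may be used in place of paths, and the relation is transitive.

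Every large connected graph contains a long path or a large star. Oporowski, Oxley and Thomas~\cite{OOT} found the corresponding lists of unavoidable minors for $3$-connected and for $4$-connected graphs. For higher connectivity, B\"ohme, Kawarabayashi, Maharry and Mohar~\cite{BKMM} proved that connectivity linear in $a$ forces a $K_{a,r}$ minor in every sufficiently large graph.

The edge version of this question concerns immersions in $k$-edge-connected graphs. For $k=2$ the unavoidable graphs are the long cycles, and the case $k=3$ is due to Barnes~\cite{Barnes}. For $r\ge3$, let $C_{t,r}$ be obtained from the cycle of length $r$ by giving every edge multiplicity $t$. Ding and Qualls~\cite{DingQualls} settled the case $k=4$ by showing that every large $4$-edge-connected graph immerses $C_{2,r}$. Let $f(t)$ be the least $k$ such that, for each $r$, every $k$-edge-connected graph with sufficiently many vertices immerses $C_{t,r}$. Ding and Qualls also proved that $f(t)$ exists and is at most linear in $t$. Their work leaves the following problem, which to our knowledge is open for all $t\ge3$ and all $k\ge5$.

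\begin{problem}\label{problem}
Determine $f(t)$. More generally, determine the unavoidable immersions of large $k$-edge-connected graphs.
\end{problem}

We now define the graphs in our answer. Let $k\ge2$ and $r\ge1$. The \emph{ring} $R_k(r)$ consists of a path $xw_1\cdots w_ry$ in which every edge has multiplicity $\lceil k/2\rceil$, together with $\lfloor k/2\rfloor$ edges $xy$. Thus $R_{2t}(r)=C_{t,r+2}$.

For odd $k$, call a pair of integers $(m,g)$ \emph{admissible} if
\[
0\le g<m<k/2\qquad\text{and}\qquad m-g\text{ is odd}.
\]
Then $a=(k-m-g)/2$ is a positive integer. The \emph{ladder} $L_k(m,g;r)$ has vertices $x,y,u_1,\ldots,u_r,v_1,\ldots,v_r$, and its edges have the following multiplicities:
\[
\begin{array}{ll}
m & \text{for } u_iv_i\ (1\le i\le r)\text{ and for } xy,\\
a & \text{for } u_iu_{i+1}\text{ and }v_iv_{i+1}\ (1\le i<r),\text{ and for }xu_1\text{ and }v_ry,\\
g & \text{for } u_iv_{i+1}\ (1\le i<r),\\
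a+g & \text{for } xv_1\text{ and }u_ry.
\end{array}
\]
This graph is $k$-regular. We say that it has \emph{type} $(m,g)$, and that the ring has type $0$. Let $\cU_k(r)$ consist of $R_k(r)$ and, if $k$ is odd, of the ladders $L_k(m,g;r)$ for all admissible pairs. For odd $k$ there are
\[
\sum_{m=1}^{(k-1)/2}\left\lceil\frac m2\right\rceil=\left\lfloor\frac{(k+1)^2}{16}\right\rfloor
\]
admissible pairs. The following theorem and its corollary solve Problem~\ref{problem}.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $r\ge1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every member of $\cU_k(r)$ is $k$-edge-connected.
\item There is an integer $N$ such that every $k$-edge-connected graph with at least $N$ vertices immerses a member of $\cU_k(r)$.
\item If $r\ge3$ and $n\ge1$, then no member of $\cU_k(n)$ immerses a member of $\cU_k(r)$ of a different type. Hence no type can be omitted from \textup{(ii)}.
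\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:f}
We have $f(t)=2t$ for every $t\ge1$.
\end{corollary}

One step of the proof resembles an argument of Zhu and Lyu~\cite{ZhuLyu}, who determined the end-degree that forces a directed hexagonal grid of given width. They place labelled tokens on disjoint rays, find a finite closed schedule with the required contacts, and repeat it in fresh parts of the digraph. The trajectories of the tokens become the rails of the grid. We use their terminology for edge-disjoint paths in a finite graph. Here a contact is a vertex visited by several tokens, and the schedule has to bring the same tokens together again and again. No theorem of~\cite{ZhuLyu} is needed.

The paths on which our tokens move run through a long sequence of small cuts. Decompositions of this kind were used in~\cite{OOT,BMM}, and the ring-decompositions of Ding and Qualls~\cite{DingQualls} are the closest to ours. Fr\"ohlich, Kawarabayashi, M\"uller, Pott and Wollan~\cite{FKMPW} used token movements along such decompositions to construct linkages.

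The exact bound rests on two further steps. First, the part of the graph between two consecutive cuts can be reduced to one or two vertices without losing any of the paths through it. Second, the two ends of the resulting strip can be joined with no loss of connectivity. For sharpness, we show that the $k$-cuts of a ladder determine its type.

Section~2 proves the reduction to cells. Section~3 lifts the token schedule, treats graphs of large tree-width, and proves Theorem~\ref{thm:main}(ii). Section~4 shows that every type is needed and completes the proofs. Section~5 considers an arbitrary target graph.

\section{A finite reduction theorem}

Throughout, $k\ge2$. To \emph{split off} two edges $su$ and $sv$ is to replace them by an edge $uv$, or to delete them if $u=v$. The original graph immerses the new one.

\begin{theorem}[Mader~\cite{Mader}]\label{thm:Mader}
Let $s$ be a vertex with $d(s)\ne3$ in a $2$-edge-connected graph on at least three vertices. Then two edges at $s$ can be split off without changing $\lambda(u,v)$ for any two vertices $u,v\ne s$.
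\end{theorem}

Every cut other than $\delta(s)$ separates two vertices different from $s$. Hence, if $d(s)$ is even, we can apply Theorem~\ref{thm:Mader} repeatedly until $s$ is isolated, and then delete $s$. We call this \emph{removing} $s$. It preserves $\lambda(u,v)$ for all remaining vertices.

\begin{lemma}\label{lem:degree}
Every $k$-edge-connected graph on at least three vertices immerses a $k$-edge-connected graph with the same vertex set and maximum degree at most $k+1$.
\end{lemma}

\begin{proof}
If $d(s)\ge k+2$, apply Theorem~\ref{thm:Mader} at $s$. Afterwards $d(s)\ge k$, and all other cuts still have size at least $k$. The number of edges has decreased, so this process ends.
\end{proof}

A \emph{segment} is a $k$-edge-connected graph with two distinguished vertices $\ell,\rho$ such that
\[
d(\ell)=d(\rho)=\lambda(\ell,\rho),
\]
and with at least one further vertex. The further vertices are called \emph{inner}. A segment $B'$ is a \emph{reduction} of a segment $B$ if $\ell$ has the same degree in both, and $B$ immerses $B'$ with $\ell$ and $\rho$ mapped to themselves. In such an immersion every edge at $\ell$ or $\rho$ is an end edge of one of the paths, and no path passes through $\ell$ or $\rho$. A reduction of a reduction is a reduction.

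A \emph{cell} is a segment of one of the following forms, with any number of edges $\ell\rho$.
\begin{itemize}
\item \emph{Type $0$.} There is one inner vertex $w$. It is joined to each of $\ell$ and $\rho$ by $\lceil k/2\rceil$ edges.
\item \emph{Type $(m,g)$}, where $k$ is odd and $(m,g)$ is admissible. There are two inner vertices $u,v$. The edge $uv$ has multiplicity $m$, the edges $\ell u$ and $v\rho$ have multiplicity $a=(k-m-g)/2$, and the edges $\ell v$ and $u\rho$ have multiplicity $a+g$.
\end{itemize}

\begin{theorem}\label{thm:cell}
Every segment has a reduction that is a cell.
\end{theorem}

\begin{proof}
Choose a reduction $B$ with $|V(B)|+|E(B)|$ minimum, and put $q=d(\ell)\ge k$.

Suppose first that $B$ has exactly one inner vertex $w$. Since $d(\ell)=d(\rho)$, it has the same number $p\ge k/2$ of edges to $\ell$ and to $\rho$. If $p>\lceil k/2\rceil$, splitting off $\ell w$ and $w\rho$ gives a smaller reduction. Hence $B$ is a cell of type $0$.

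From now on $B$ has at least two inner vertices. We establish three properties.

\smallskip
\noindent(1) \emph{Every set $X$ of at least two inner vertices has $d(X)>k$.}

Suppose that $d(X)=k$, and choose $z\in X$. There are $k$ edge-disjoint paths from $z$ to $V(B)\setminus X$. Stopped at their first vertex outside $X$, they end with the $k$ edges of $\delta(X)$. So $B$ immerses the graph obtained by contracting $X$ to one vertex. Contraction creates no new cuts, and this graph is a smaller reduction.

\smallskip
\noindent(2) \emph{If $\ell\in X$, $\rho\notin X$, and $X$ contains some but not all inner vertices, then $d(X)>q$.}

Otherwise $q$ edge-disjoint $\ell$--$\rho$ paths cross $\delta(X)$ once each and use all its edges. Their initial parts show that contracting $X$ into $\ell$ gives a smaller reduction.

\smallskip
\noindent(3) \emph{Every inner vertex has odd degree.}

Otherwise we remove an inner vertex of even degree. The result is $k$-edge-connected, has an inner vertex, and satisfies $\lambda(\ell,\rho)=q$. The degrees of $\ell$ and $\rho$ have not increased, so they equal $q$. This is a smaller reduction.

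\smallskip
Suppose that an inner vertex $w$ has no inner neighbour. Since $d(\{\ell,w\})\ge q$ and $d(\{\rho,w\})\ge q$, it has equally many edges to $\ell$ and to $\rho$, contrary to (3). Hence there is an edge $e=uv$ between two inner vertices. Let $D$ be the set of those ends of $e$ that have degree exactly $k$.

By (2), the graph $B-e$ still satisfies $\lambda(\ell,\rho)=q$. By (1), its only cuts of size less than $k$ are the cuts $\delta(s)$ with $s\in D$. If $D\ne\emptyset$, then $k$ is odd by (3). In that case $B-e$ is $2$-edge-connected, and the vertices of $D$ have even degree in it. Remove the vertices of $D$ from $B-e$, one after the other. The result is $k$-edge-connected and satisfies $d(\ell)=d(\rho)=\lambda(\ell,\rho)=q$. By minimality it has no inner vertex.

Therefore $k$ is odd, and $u,v$ are the only inner vertices of $B$, both of degree $k$. Let $m$ be the multiplicity of $uv$. Let $u$ have $a$ edges to $\ell$ and $b$ edges to $\rho$, and let $v$ have $a'$ edges to $\ell$ and $b'$ edges to $\rho$. Then
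\[
a+b=a'+b'=k-m\qquad\text{and}\qquad a+a'=b+b',
\]
so $a'=b$ and $b'=a$. After exchanging $u$ and $v$ if necessary, $g=b-a\ge0$. By (2),
\[
q<d(\{\ell,v\})=q-g+m,
\]
so $g<m$. By (1), $k<d(\{u,v\})=2(k-m)$, so $m<k/2$. Finally, $m-g$ is odd because $2a+g+m=k$. Thus $B$ is a cell of type $(m,g)$.
\end{proof}

\begin{remark}
Deleting an edge and then removing its two ends is the inverse of an operation in Mader's construction of the graphs of odd edge-connectivity~\cite{Mader}. Theorem~\ref{thm:cell} is a relative form of that reduction, in which a full system of $\ell$--$\rho$ paths has to survive.
\end{remark}

Each cell carries a \emph{schedule}. Place one labelled token on every edge at $\ell$, and move all tokens to $\rho$ along edge-disjoint \emph{routes} as follows.
\begin{itemize}
\item In type $0$, there are $\lceil k/2\rceil$ tokens with route $\ell w\rho$.
\item In type $(m,g)$, there are $a$ tokens with route $\ell u\rho$, $a$ tokens with route $\ell v\rho$, and $g$ tokens with route $\ell vu\rho$. This leaves $m-g$ edges $uv$ unused.
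\end{itemize}
These tokens are \emph{active}. Every other token is \emph{idle} and has route $\ell\rho$. The number of active tokens is $\lceil k/2\rceil$ in type $0$ and $k-m$ in type $(m,g)$. In particular, it is at most $k$.

\section{From a finite schedule to a long immersion}

A \emph{corridor} of length $n$ and width $q$ in a graph $G$ consists of disjoint connected vertex sets $W_1,\ldots,W_n$, called \emph{blocks}, and disjoint edge sets $F_0,\ldots,F_n$ of size $q$, such that:
\begin{enumerate}[label=(C\arabic*),leftmargin=3.2em]
\item $\delta(W_i)=F_{i-1}\cup F_i$ for every $i$, and every edge of $F_0\cup F_n$ has an end outside all blocks;
\item there are $q$ edge-disjoint trails, called \emph{lanes}, each of which starts with an edge of $F_0$ and then passes through $W_1,F_1,\ldots,W_n,F_n$ in this order, using one edge of each $F_i$.
\end{enumerate}
We number the lanes $1,\ldots,q$, and we number the edges of each $F_i$ accordingly. Consecutive blocks of a corridor again form a corridor. If $G$ is $k$-edge-connected, then $2q=d(W_1)\ge k$.

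\begin{lemma}\label{lem:corridor}
For all positive integers $\Delta,w,n$, every sufficiently large connected graph $G$ of maximum degree at most $\Delta$ and tree-width at most $w$ has a corridor of length $n$ and width at most $\Delta w$.
\end{lemma}

\begin{proof}
Take a perfect elimination ordering of a chordal supergraph of $G$ with clique number at most $w+1$. Call a vertex set a \emph{piece} if it is a component of the subgraph of $G$ induced by an initial segment of this ordering. Every piece $C$ has at most $w$ neighbours, so $d(C)\le Q:=\Delta w$. If $v$ is the last vertex of $C$, then $C-v$ has at most $\Delta$ components, and each of them is a piece. Start with $V(G)$ and pass to a largest component each time. This gives a chain of nonempty proper subsets of $V(G)$, all with cuts of size at most $Q$, whose length tends to infinity with $|V(G)|$.

We claim that, for every $s$, a sufficiently long such chain yields a chain $A_0\subsetneq\cdots\subsetneq A_s$ with a common value $d(A_i)=q_0\le Q$, together with $q_0$ edge-disjoint paths from $A_0$ to $V(G)\setminus A_s$. We use induction on $Q$. For $Q=0$ there is no chain, since $G$ is connected. Otherwise divide the given chain into groups of $s+1$ consecutive sets. If some group has $Q$ edge-disjoint paths from its smallest set to the complement of its largest set, then this group is as required. If not, Menger's theorem gives for each group a set between its smallest and its largest member whose cut has size less than $Q$. These sets form a long chain, and the induction hypothesis applies.

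Each of the $q_0$ paths crosses each cut $\delta(A_i)$ exactly once, and together they cover these cuts. Let $i<j$. Every path meets $A_j\setminus A_i$ in a subpath or not at all. Every edge leaving a component of $G[A_j\setminus A_i]$ lies in $\delta(A_i)\cup\delta(A_j)$, and hence on one of the paths. Thus the components correspond to disjoint nonempty sets of paths. Colour the pair $ij$ by this family of sets.

For large $s$, Ramsey's theorem gives indices $i_0<\cdots<i_n$ all of whose pairs have the same colour. Fix a set $M$ of paths belonging to this colour. Let $W_j$ be the component of $G[A_{i_j}\setminus A_{i_{j-1}}]$ corresponding to $M$, and let $F_j$ consist of the edges of $\delta(A_{i_j})$ on paths in $M$. This is a corridor of width $|M|$.
\end{proof}

The next lemma is our vacancy statement. It moves $k$ tokens from a single vertex onto prescribed lanes, while the other lanes are vacant and may be used on the way.

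\begin{lemma}\label{lem:vacancy}
Let $G$ be $k$-edge-connected, and consider a corridor of length $2k+1$ and width $q$ in $G$. Put $q'=\min\{k,q\}$. Let $x\in W_{k+1}$, and let $J\subseteq F_0$ and $J'\subseteq F_{2k+1}$ satisfy
\[
|J|=k-q'\qquad\text{and}\qquad |J'|=q'.
\]
Then there are $k$ edge-disjoint paths starting at $x$ whose last edges are the edges of $J\cup J'$ and whose other edges lie in $G[W_1\cup\cdots\cup W_{2k+1}]$.
\end{lemma}

\begin{proof}
Let $W$ be the union of the blocks. To $G[W]$ add the edges of $J\cup J'$, with their outer ends identified to one new vertex. By Menger's theorem, it suffices to show that in this graph at least $k$ edges leave every set $X$ with $x\in X\subseteq W$.

Say that a block is \emph{split} if it meets both $X$ and $W\setminus X$. Blocks are connected, so we are done if $k$ of them are split. Hence we may choose blocks $W_i$ and $W_j$ that are not split, with $i<k+1<j$. We count the edges leaving $X$ in three disjoint parts of the corridor.

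If $W_i\subseteq X$, the lanes through $J$ give $k-q'$ such edges before $W_i$. If $W_j\subseteq X$, the lanes through $J'$ give $q'$ such edges after $W_j$. If exactly one of $W_i,W_j$ lies in $X$, all $q$ lanes give such an edge between these two blocks. The total is therefore at least
\[
\begin{array}{ll}
(k-q')+q' & \text{if both blocks lie in }X,\\
(k-q')+q & \text{if only }W_i\text{ lies in }X,\\
q+q' & \text{if only }W_j\text{ lies in }X.
\end{array}
\]
Each of these numbers is at least $k$, since $2q\ge k$.

If neither block lies in $X$, put $X'=X\cap(W_{i+1}\cup\cdots\cup W_{j-1})$. This set contains $x$, so $d_G(X')\ge k$. Every edge of $\delta_G(X')$ lies in $G[W]$ and leaves $X$.
\end{proof}

\begin{lemma}\label{lem:lifting}
For all $k\ge2$ and $Q,r\ge1$ there is an integer $n$ such that every $k$-edge-connected graph $G$ with a corridor of length $n$ and width at most $Q$ immerses a member of $\cU_k(r)$.
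\end{lemma}

\begin{proof}
Let $n=2(2k+1)+rk^24^Q(Q!)^2$, and let $q\le Q$ be the width. We reserve the first $2k+1$ blocks and the last $2k+1$ blocks. The others are the \emph{middle} blocks.

\smallskip
\emph{Step 1: a schedule in each middle block.}
Let $W_i$ be a middle block. To $G[W_i]$ add the edges of $F_{i-1}$ with their outer ends identified to a vertex $\ell$, and the edges of $F_i$ with their outer ends identified to a vertex $\rho$. Then add $k$ extra edges $\ell\rho$. The result is a segment. Indeed, a cut separating $\ell$ from $\rho$ has size at least $q+k$ by (C2), and every other cut is a cut of $G$.

By Theorem~\ref{thm:cell}, this segment immerses a cell. Each extra edge is a whole path of the immersion, and so it carries an idle token. Discard these $k$ tokens. The routes of the other $q$ tokens lift to edge-disjoint trails through $W_i$, starting with the edges of $F_{i-1}$ and ending with the edges of $F_i$. The \emph{record} of $W_i$ consists of:
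\begin{itemize}
\item the type of the cell;
\item the permutation $\pi$ such that the token entering on lane $j$ leaves on lane $\pi(j)$;
\item for each lane, the route in the cell of the token entering on it.
\end{itemize}
There are at most $k^2\,q!\,4^q$ records. Hence we can select $r\cdot q!$ middle blocks with the same record. Let $I$ be the set of lanes on which the active tokens enter these blocks, and put $p=|I|$.

\smallskip
\emph{Step 2: repeating the closed schedule.}
Place a labelled token on each lane just before the first middle block, and move the tokens through all middle blocks. In a selected block they follow the trails from Step~1. In any other block they follow their current lanes. Their trajectories are edge-disjoint trails.

Since $\pi^{q!}$ is the identity, any $q!$ successive selected blocks form a closed schedule: every token returns to its lane. Divide the selected blocks into $r$ such periods, and \emph{mark} the first block of each period. Every token enters all marked blocks on its original lane, so it has the same route in all $r$ marked cells. It also leaves the last middle block on its original lane.

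\smallskip
\emph{Step 3: closing the strip.}
Put $q'=\min\{k,q\}$. Since $p\le q'$, there is a set $I'\supseteq I$ of $q'$ lanes.

If $q<k$, take $k$ edge-disjoint paths from $W_1$ to $W_n$ with no internal vertex in $W_1\cup W_n$. At most $q$ of them start with an edge of $F_1$. By (C1), each of the others starts with an edge of $F_0$, ends with an edge of $F_n$, and has no internal vertex in any block. Thus, whether or not $q<k$, there are $k-q'$ edge-disjoint paths of this last kind. We call them \emph{outer paths}.

Choose $x\in W_{k+1}$ and $y\in W_{n-k}$. Apply Lemma~\ref{lem:vacancy} to the first $2k+1$ blocks. It joins $x$ to the first edges of the outer paths and to the edges of $F_{2k+1}$ on the lanes in $I'$. Apply it also to the last $2k+1$ blocks, in reverse order. It joins $y$ to the last edges of the outer paths and to the edges of $F_{n-2k-1}$ on the lanes in $I'$.

Combining these paths with the outer paths and with the trajectories of the tokens from $I'$, we obtain $k$ edge-disjoint $x$--$y$ trails. Of these, $p$ belong to the active tokens and follow the same route in every marked cell. We use the other $k-p$ trails as edges $xy$.

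Take as terminals $x$, $y$ and the images of the inner vertices of the marked cells. Divide each active trail at the terminals prescribed by its route. In type $0$ this gives $\lceil k/2\rceil$ copies of the path $xw_1\cdots w_ry$, and $k-p=\lfloor k/2\rfloor$. So $G$ immerses $R_k(r)$. In type $(m,g)$ it gives
\[
\begin{array}{ll}
a\text{ copies of} & xu_1u_2\cdots u_ry,\\
a\text{ copies of} & xv_1v_2\cdots v_ry,\\
g\text{ copies of} & xv_1u_1v_2u_2\cdots v_ru_ry,
\end{array}
\]
and $k-p=m$. Each marked block contains $m-g$ further $u_i$--$v_i$ paths, which no token uses. Adding them gives an immersion of $L_k(m,g;r)$.
\end{proof}

It remains to treat graphs of large tree-width. We use the following three known results.

\begin{theorem}[Chudnovsky, Dvo\v{r}\'ak, Klimo\v{s}ov\'a and Seymour~\cite{CDKS}]\label{thm:CDKS}
For every $s\ge2$, every $4$-edge-connected graph of sufficiently large tree-width immerses the $s\times s$ grid.
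\end{theorem}

\begin{theorem}[Robertson and Seymour~{\cite[Section~5]{GM13}}]\label{thm:RS}
Let $Z$ be a set of vertices of even size in a graph $L$. Let $E_1,\ldots,E_s$ be disjoint, connected, pairwise adjacent vertex sets of $L$, where $s\ge3|Z|/2$. Suppose that $L$ has no separation $(A,B)$ of order less than $|Z|$ with $Z\subseteq A$ and $E_j\cap A=\emptyset$ for some $j$. Then, for every partition of $Z$ into pairs, $L$ has disjoint paths joining these pairs.
\end{theorem}

The third result is the bound on the number of important cuts, in the following form.

\begin{theorem}[{see~\cite[Chapter~8]{Cygan}}]\label{thm:important}
Let $v$ be a vertex of a graph, and let $T$ be a nonempty vertex set with $v\notin T$. Among the connected sets $X$ with $v\in X$, $X\cap T=\emptyset$ and $d(X)<z$, at most $4^z$ are maximal under inclusion.
\end{theorem}

The use of clique minors in line graphs in the next proof follows Kawarabayashi and Kobayashi~\cite{KK}. The statement is closely related to Liu's decomposition theorem for excluded immersions~\cite{Liu}, and we include a proof for completeness.

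\begin{proposition}\label{prop:large}
Let $k\ge4$, and let $H$ be a graph of maximum degree at most $k$. Every $k$-edge-connected graph $G$ of sufficiently large tree-width immerses $H$.
\end{proposition}

\begin{proof}
Put $h=|V(H)|$, $z=kh$ and $s=h(z^24^z+1)$. By Theorem~\ref{thm:CDKS}, we may assume that $G$ immerses the $s\times s$ grid. Let $T_i$ be the union of the paths representing row $i$ and column $i$, and let $t_i$ be the terminal in position $(i,i)$. The graphs $T_i$ are connected and edge-disjoint, and any two share a vertex.

Call a vertex set $X$ \emph{small} if $d(X)<z$ and $X$ is disjoint from some $T_j$. Then every $T_i$ that meets $X$ has an edge in $\delta(X)$. So a small set meets fewer than $z$ of the graphs $T_i$. In particular, it avoids one of $T_1,\ldots,T_z$ and contains fewer than $z$ of the vertices $t_i$.

By Theorem~\ref{thm:important}, the connected small sets containing a given vertex together contain at most $z^24^z$ of the vertices $t_i$. Hence we can greedily choose a set $S$ of $h$ of these vertices such that no connected small set contains two of them. We claim that
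\begin{equation}\label{eq:cut}
d(X)\ge k|S\cap X|\qquad\text{whenever $X$ is disjoint from some }T_j.
\end{equation}
This is clear if $d(X)\ge z$. Otherwise every component of $G[X]$ is small. It therefore contains at most one vertex of $S$, and it contributes at least $k$ edges to $\delta(X)$.

Identify $S$ with $V(H)$, and attach $d_H(v)$ new pendant edges to each $v\in S$. Let $L$ be the line graph of the resulting graph, and let $Z$ be the set of new edges. The sets $E(T_i)$ are disjoint, connected and pairwise adjacent in $L$.

Let $(A,B)$ be a separation of $L$ with $Z\subseteq A$ and $E(T_j)\cap A=\emptyset$, and put $F=A\cap B$. Let $Y$ be the vertex set of the component of $G-F$ containing $T_j$. All edges of this component lie in $B\setminus A$. Hence $F$ contains every new edge at a vertex of $S\cap Y$. It also contains $\delta_G(Y)$. By~\eqref{eq:cut}, applied to $V(G)\setminus Y$,
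\[
|F|\ge k|S\setminus Y|+\sum_{v\in S\cap Y}d_H(v)\ge|Z|.
\]
So Theorem~\ref{thm:RS} applies. Pair the elements of $Z$ according to the edges of $H$. The resulting disjoint paths in $L$ give edge-disjoint paths in $G$ between the required terminals.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $k\ge2$ and $r\ge1$, every sufficiently large $k$-edge-connected graph immerses a member of $\cU_k(r)$.
\end{theorem}

\begin{proof}
Let $H=R_k(r)$ if $k$ is even, and let $H=L_k(1,0;r)$ if $k$ is odd. Then $H$ is $k$-regular. There is an integer $w$ such that every $k$-edge-connected graph of tree-width greater than $w$ immerses $H$. For $k\ge4$ this is Proposition~\ref{prop:large}. For $k\le3$, the graph $H$ is planar and has maximum degree at most three. It is therefore a topological minor of every graph of large tree-width, by the grid theorem (see~\cite{Diestel}).

Let $n$ be given by Lemma~\ref{lem:lifting} for $Q=(k+1)w$, and let $G$ be a sufficiently large $k$-edge-connected graph. By Lemma~\ref{lem:degree}, we may assume that $G$ has maximum degree at most $k+1$. If its tree-width exceeds $w$, it immerses $H$. Otherwise Lemma~\ref{lem:corridor} gives a corridor of length $n$ and width at most $Q$, and Lemma~\ref{lem:lifting} completes the proof.
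\end{proof}

\section{Sharp obstructions and proof of the main theorem}

The \emph{levels} of a ladder are the sets
\[
\{x\},\ \{u_1,v_1\},\ \ldots,\ \{u_r,v_r\},\ \{y\},
\]
in this order. A \emph{level cut} separates a nonempty proper initial sequence of levels from the remaining levels. Every level cut has size $(2a+g)+m=k$.

\begin{lemma}\label{lem:cuts}
The ladder $L_k(m,g;r)$ is $k$-edge-connected. Each of its $k$-cuts is a level cut or the cut around a single vertex.
\end{lemma}

\begin{proof}
Consider the $2a+g=k-m$ edge-disjoint $x$--$y$ paths displayed at the end of the proof of Lemma~\ref{lem:lifting}. Each of them meets every level. Together with the $m$ edges $xy$, they use all edges except $m-g\ge1$ edges $u_iv_i$ for each $i$. So a cut separating $x$ from $y$ has size at least $k$. Equality requires that the cut splits no level and that each path crosses it only once. Then it is a level cut.

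Now let $X$ be a nonempty set avoiding $x$ and $y$. If $|X|=1$, then $d(X)=k$. If $X$ contains a whole level, then $d(X)\ge2(k-m)>k$. In the remaining case, $X$ has at least two vertices and at most one in each level. Each of them sends $m$ edges to the other vertex of its level. The first vertex of $X$ sends at least $a$ edges to the preceding level, and the last sends at least $a$ edges to the following level. Thus
\[
d(X)\ge2m+2a=k+m-g>k.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
Let $r\ge3$, and let $G\in\cU_k(n)$ immerse $H\in\cU_k(r)$. Then $G$ and $H$ have the same type.
\end{theorem}

\begin{proof}
We may assume that $k$ is odd. Ladders are $k$-regular, while $R_k(r)$ has a vertex of degree $k+1$. So if $H$ is a ring, then so is $G$. From now on let $H=L_k(m',g';r)$.

We use two observations. First, suppose that a $k$-cut of $G$ has terminals on both sides. Since $H$ is $k$-edge-connected, it induces a $k$-cut of $H$. The corresponding $k$ paths cross the cut of $G$ once each, and no other path crosses it. Second, both sides of every $k$-cut of $H$ have odd size, because $H$ is $k$-regular and $k$ is odd.

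\smallskip
\emph{Case 1: $G$ is a ring.}
Every nonempty proper initial segment of $x,w_1,\ldots,w_n,y$ defines a $k$-cut of $G$. One of these segments contains exactly two terminals. This contradicts the two observations.

\smallskip
\emph{Case 2: $G=L_k(m,g;n)$.}
By the two observations, the number of terminals in an initial sequence of levels of $G$ is $0$, odd, or $2r+2$. Among the levels containing terminals, the first and the last therefore contain one, and the other $r$ contain two. Let $\{u,v\}$ be the second level with two terminals. There are three terminals before it and $2r-3\ge3$ after it.

The level cuts of $G$ just before and just after $\{u,v\}$ induce $k$-cuts of $H$ with at least three vertices on each side. By Lemma~\ref{lem:cuts}, these are level cuts of $H$. Hence $\{u,v\}$ is also a level of $H$.

Both graphs are $k$-regular. So every edge of $G$ at $u$ or $v$ is an end edge of a path of the immersion, and no path passes through $u$ or $v$. In particular, each of the $m$ edges $uv$ is a whole path. By the first observation, a path leaving $u$ towards an earlier level of $G$ ends at an earlier terminal, and a path leaving $u$ towards a later level ends at a later terminal.

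It follows that $m'=m$. It also follows that $u$ sends the same numbers of edges to the two sides of $\{u,v\}$ in $H$ as in $G$. These two numbers differ by $g'$ in $H$ and by $g$ in $G$. Thus $g'=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every cut of $R_k(r)$ contains at least two of its classes of parallel edges, and so has size at least $\lceil k/2\rceil+\lfloor k/2\rfloor=k$. Together with Lemma~\ref{lem:cuts}, this proves (i). Part (ii) is Theorem~\ref{thm:upper}, and the first assertion of (iii) is Theorem~\ref{thm:lower}. For the second, the members of $\cU_k(n)$ of a fixed type are arbitrarily large $k$-edge-connected graphs, and they immerse no member of $\cU_k(r)$ of another type.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:f}]
The only member of $\cU_{2t}(r-2)$ is $C_{t,r}$, so $f(t)\le2t$. For $t\ge2$, the ladders $L_{2t-1}(1,0;n)$ are $(2t-1)$-edge-connected and $(2t-1)$-regular. They cannot immerse the $2t$-regular graph $C_{t,r}$. For $t=1$, long paths immerse no cycle. Hence $f(t)\ge2t$.
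\end{proof}

\begin{remark}
It is essential that the paths of an immersion may pass through terminals. A long path in which every edge has multiplicity $k$ is $k$-edge-connected. In every immersion of a cycle of length at least three in this graph, some path passes through a terminal.
\end{remark}

\section{The forcing connectivity as a function of the target graph}

So far the edge-connectivity was given and we looked for the graphs that it forces. We now fix the target graph instead. Let $\theta(H)$ be the least $k$ such that every sufficiently large $k$-edge-connected graph immerses $H$.

The \emph{cyclic cutwidth} $c(H)$ is the least $t$ for which the vertices of $H$ can be placed on a circle, and each edge routed along an arc between its ends, so that every gap between consecutive vertices is covered at most $t$ times. For a graph $H$ with at least one edge, this is the least $t$ such that $C_{t,r}$ immerses $H$ for some $r$.

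\begin{corollary}\label{cor:theta}
Let $H$ be a graph with $c=c(H)\ge2$. Then
\[
\theta(H)\in\{2c-1,\,2c\}.
\]
Moreover, $\theta(H)=2c-1$ if and only if, for some $r$, every member of $\cU_{2c-1}(r)$ immerses $H$.
\end{corollary}

\begin{proof}
Some $C_{c,r}$ immerses $H$, so Corollary~\ref{cor:f} gives $\theta(H)\le2c$. The graphs $C_{c-1,r}$ are $(2c-2)$-edge-connected, and none of them immerses $H$. Hence $\theta(H)\ge2c-1$.

If every member of $\cU_{2c-1}(r)$ immerses $H$, then $\theta(H)=2c-1$ by Theorem~\ref{thm:main}(ii). Conversely, if $\theta(H)=2c-1$, then for large $r$ every member of $\cU_{2c-1}(r)$ immerses $H$, by Theorem~\ref{thm:main}(i).
\end{proof}

Both values occur for every $c\ge2$. The graph $C_{c,r}$ has cyclic cutwidth $c$, and the proof of Corollary~\ref{cor:f} gives $\theta(C_{c,r})=2c$. The graph consisting of two vertices joined by $2c-1$ edges also has cyclic cutwidth $c$, and its threshold is $2c-1$ by Menger's theorem.

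\begin{thebibliography}{99}

\bibitem{Barnes}
M.~Barnes, \emph{Unavoidable Immersions and Intertwines of Graphs}, PhD thesis, Louisiana State University, 2018.

\bibitem{BKMM}
T.~B\"ohme, K.~Kawarabayashi, J.~Maharry and B.~Mohar, Linear connectivity forces large complete bipartite minors, \emph{J. Combin. Theory Ser. B} 99 (2009), 557--582.

\bibitem{BMM}
T.~B\"ohme, J.~Maharry and B.~Mohar, $K_{a,k}$ minors in graphs of bounded tree-width, \emph{J. Combin. Theory Ser. B} 86 (2002), 133--147.

\bibitem{CDKS}
M.~Chudnovsky, Z.~Dvo\v{r}\'ak, T.~Klimo\v{s}ov\'a and P.~Seymour, Immersion in four-edge-connected graphs, \emph{J. Combin. Theory Ser. B} 116 (2016), 208--218.

\bibitem{Cygan}
M.~Cygan, F.~V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh, \emph{Parameterized Algorithms}, Springer, 2015.

\bibitem{Diestel}
R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

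\bibitem{DingQualls}
G.~Ding and B.~Qualls, Unavoidable immersions of $4$- and $f(t)$-edge-connected graphs, arXiv:2410.04538.

\bibitem{FKMPW}
J.-O.~Fr\"ohlich, K.~Kawarabayashi, T.~M\"uller, J.~Pott and P.~Wollan, Linkages in large graphs of bounded tree-width, arXiv:1402.5549.

\bibitem{KK}
K.~Kawarabayashi and Y.~Kobayashi, The edge-disjoint paths problem in Eulerian graphs and $4$-edge-connected graphs, \emph{Combinatorica} 35 (2015), 477--495.

\bibitem{Liu}
C.-H.~Liu, A global decomposition theorem for excluding immersions in graphs with no edge-cut of order three, \emph{J. Combin. Theory Ser. B} 154 (2022), 292--335.

\bibitem{Mader}
W.~Mader, A reduction method for edge-connectivity in graphs, \emph{Ann. Discrete Math.} 3 (1978), 145--164.

\bibitem{OOT}
B.~Oporowski, J.~Oxley and R.~Thomas, Typical subgraphs of $3$- and $4$-connected graphs, \emph{J. Combin. Theory Ser. B} 57 (1993), 239--257.

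\bibitem{GM13}
N.~Robertson and P.~D.~Seymour, Graph minors. XIII. The disjoint paths problem, \emph{J. Combin. Theory Ser. B} 63 (1995), 65--110.

\bibitem{ZhuLyu}
D.~Zhu and Z.~Lyu, The exact end-degree threshold for finite-width directed hexagonal grids, arXiv:2608.21650.

\end{thebibliography}

\end{document}
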